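\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}

\title{Frobenius splitting for character varieties of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

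\begin{abstract}
The character variety of a closed surface of genus $g\geq 2$, for $\GL_n$ or any simply connected semisimple group, is shown to be $F$-split in every characteristic. For an arbitrary connected reductive group, it is strongly $F$-regular whenever the characteristic does not divide the order of the Weyl group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Mehta and Ramanathan \cite{MR85}, Frobenius splitting has served as a substitute for transcendental methods in positive characteristic. It is particularly useful in invariant theory. In characteristic zero, quotients by reductive groups preserve rational singularities \cite{Bou87}. In characteristic $p$ there is in general no Reynolds operator, and the quotient of a smooth variety need not even be Cohen--Macaulay. Thus each moduli space constructed as a quotient poses its own problem: in which characteristics is it $F$-split or $F$-regular? For vector bundles on curves, this problem goes back to Mehta and Ramadas \cite{MR96}.

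This paper treats the moduli space of local systems. Let
\[
\pi=\langle a_1,b_1,\dots,a_g,b_g \mid [a_1,b_1]\cdots[a_g,b_g]\rangle,\qquad g\geq 2,
\]
and let $G$ be a connected reductive group. The \emph{character variety} is
\[
M_G:=\Spec \cO(\Hom(\pi,G))^G,
\]
where $\Hom(\pi,G)\subset G^{2g}$ carries its natural scheme structure. Over $\mathbb C$, its singularities have been studied in \cite{Sim94}, \cite{AA16}, \cite{Bud21}, \cite{BS23}, and they are rational for every $G$ and every $g\geq 2$ \cite{HSS24}. Spreading out and \cite{Har98} then give $F$-rationality in characteristic $p>p_0(G,g)$. That argument yields no value of $p_0$, nor its independence of $g$. To our knowledge, no bound of either kind was known for general $G$. We prove the following.

\begin{thm}[Theorem \ref{t reductive}]\label{intro main}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p>0$, with Weyl group $W$. Let $g\geq 2$.
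\begin{enumerate}
\item If the simply connected cover of $[G,G]$ is \'etale, then $M_G$ is $F$-split. In particular, this holds for every $p$ if $G=\GL_n$ or $G$ is simply connected.
\item If $p\nmid |W|$, then $M_G$ is strongly $F$-regular. In particular, it is normal and Cohen--Macaulay.
\end{enumerate}
\end{thm}

The condition in (2) does not involve the genus. Explicitly, it reads as follows.
\[
\begin{array}{c|ccccccc}
\text{type} & A_{n-1} & B_n,\,C_n,\,D_n & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
\text{condition} & p>n & p>n & p>3 & p>3 & p>5 & p>7 & p>7
\end{array}
\]

In general, taking invariants commutes with reduction modulo $p$ only up to a universal homeomorphism \cite{Ses77}. Theorem \ref{intro main} removes this ambiguity for character varieties.

\begin{thm}[Theorem \ref{t base change}]\label{intro base change}
Let $G$ be a split reductive group over $\Z$, let $g\geq 2$, and let $p\nmid|W|$ be a prime. Then
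\[
\cO(\Hom(\pi,G))^G\otimes_{\Z}\mathbb F_p\;\simeq\;\cO(\Hom(\pi,G_{\mathbb F_p}))^{G_{\mathbb F_p}}.
\]
Consequently, the character variety over $\Z[1/|W|]$ is normal and Cohen--Macaulay.
\end{thm}

\begin{rem}
For simply connected $G$, we also prove Theorem \ref{intro main} for the twisted character varieties defined by $\prod[a_i,b_i]=z$ with $z$ central.
\end{rem}

\begin{rem}
We do not decide whether $M_G$ is strongly $F$-regular when $p$ divides $|W|$, so the bounds in the table are not claimed to be optimal. Nor do we prove that $\Hom(\pi,G)$ itself is $F$-split. The splitting is constructed on the ring of invariants only.
\end{rem}

\subsection{Overview of the proof of Theorem \ref{intro main}}

The essential case is that of a simple, simply connected group. Set $R:=\Hom(\pi,G)$ and $A:=\cO(R)^G$. Let $S\in\cO(G)^G$ be the character of the Steinberg module $\St$. It is nonzero precisely on the regular semisimple elements. The proof has three steps.

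\medskip

(I) The scheme $R$ is a complete intersection in $G^{2g}$, and it inherits a Cartier operator $C_R$. For a function $f$ of $a_1,\dots,a_g$ alone, we compute this operator exactly:
\[
C_R(f)=C_{G^g}(Hf),\qquad H:=S(a_1)\cdots S(a_g)\,S(a_1\cdots a_g).
\]
The Cartier operator of $G$ is integration over the Frobenius kernel, so this is an infinitesimal version of Frobenius's formula counting solutions of $\prod[a_i,b_i]=1$ in a finite group. A bound on weights shows that only the Steinberg module contributes.

\medskip

(II) Let $\sigma$ be the matrix coefficient of $\St$ attached to an endomorphism of trace one. For $f\in A$, put
\[
\varphi(f):=C_R\!\left(f\,\frac{\sigma(a_1)}{S(a_1)}\right).
\]
This is an invariant rational function, and it is unchanged if $a_1$ is replaced by $a_2$. Its poles therefore lie in $\{S(a_1)=S(a_2)=0\}$, which has codimension at least two. Hence $\varphi(A)\subset A$. By (I), $\varphi$ acts on class functions of $a_1,\dots,a_g$, or $a_1\cdots a_g$ as the standard splitting of a maximal torus. In particular, $\varphi(1)=1$.

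\medskip

(III) Suppose $p\nmid|W|$. Averaging over $W$ in (II) shows that $A$ is $F$-split along $H$. On the other hand, (I) shows that $R$ is strongly $F$-regular on $\{H\neq0\}$, and there the quotient by $G$ reduces to a quotient by the normaliser of a torus. These two facts imply that $A$ is strongly $F$-regular.

\medskip

The use of $\St\otimes\St$ to construct splittings is due to Mathieu \cite{Mat90}; see also \cite{LT97}. Frobenius splitting was applied to invariant rings in \cite{MR97}, \cite{Has01}, and to closures of regular conjugacy classes in \cite{Tho06}. The symmetry in (II) is of the same nature as the ambidexterity of modified traces \cite{GKP13}. The dimension estimates in Section \ref{s geometry} follow the character-theoretic method of \cite{LS05}.

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item Except in Theorem \ref{t base change}, the base field $k$ is algebraically closed of characteristic $p>0$. A \emph{variety} is an integral separated $k$-scheme of finite type.
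\item For an ideal $I$, the ideal generated by the $p$-th powers of its elements is $I^{[p]}$.
\item An additive endomorphism $\psi$ of a $k$-algebra is \emph{$p^{-e}$-linear} if $\psi(h^{p^e}f)=h\psi(f)$. Such a map extends uniquely to every localisation.
\item Our commutator is $[a,b]:=aba^{-1}b^{-1}$.
\end{enumerate}

\subsection{Strong $F$-regularity}

Let $B$ be a finitely generated $k$-domain. We say that $B$ is \emph{$F$-split along} $c\in B$ if $\psi(c)=1$ for some $e>0$ and some $p^{-e}$-linear map $\psi\colon B\to B$. The ring $B$ is \emph{$F$-split} if this holds for $c=1$, and \emph{strongly $F$-regular} if it holds for every $c\neq0$. A finite product of domains has one of these properties if each factor does.

Regular rings are strongly $F$-regular, and strongly $F$-regular rings are normal and Cohen--Macaulay. Both $F$-splitting and strong $F$-regularity pass to direct summands and to tensor products over $k$. Strong $F$-regularity ascends and descends along smooth surjective morphisms.

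\begin{lem}\label{l HH}
Let $B$ be as above.
\begin{enumerate}
\item If $B$ is $F$-split along $c$ and $B[1/c]$ is strongly $F$-regular, then $B$ is strongly $F$-regular.
\item If $B$ is $F$-split along $c_1$ and along $c_2$, then it is $F$-split along $c_1c_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \cite[Theorem 3.3]{HH89}. For (2), let $\psi_i$ be $p^{-e_i}$-linear with $\psi_i(c_i)=1$. The map $f\mapsto\psi_2\psi_1(c_2^{p^{e_1}-1}f)$ sends $c_1c_2$ to $1$.
\end{proof}

\subsection{The Cartier operator}

Let $X$ be a smooth affine variety with a nowhere vanishing top form $\omega_X$. Let $C$ be the Cartier operator on top forms \cite[\S1.3]{BK05}. Define operators on $\cO(X)$ by
\[
C(f\omega_X)=C_X(f)\,\omega_X,\qquad \Lambda_X(f):=C_X(f)^p.
\]
The first is $p^{-1}$-linear and the second is $k$-linear. We use the following standard properties.

\begin{enumerate}
\item[(C1)] $C$ kills exact forms and commutes with generically \'etale pullback. Replacing $\omega_X$ by $c\,\omega_X$, with $c\in k^\times$, multiplies $\Lambda_X$ by $c^{1-p}$. In particular, the sign of $\omega_X$ is irrelevant.
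\item[(C2)] Every $p^{-e}$-linear endomorphism of $\cO(X)$ is of the form $C_X^e(s\,\cdot)$. For a closed point $x$, the functional $f\mapsto\Lambda_X(f)(x)$ vanishes on $\m_x^{[p]}$ and is nonzero on the one-dimensional socle of $\cO(X)/\m_x^{[p]}$.
\item[(C3)] $\Lambda_{X\times Y}=\Lambda_X\otimes\Lambda_Y$.
\item[(C4)] Suppose that $df_1,\dots,df_r$ are independent along $Z=\{f_1=\dots=f_r=0\}$, and give $Z$ the residue form $\omega_X/(df_1\wedge\dots\wedge df_r)$. Then
\[
\Lambda_Z(f|_Z)=\Lambda_X\bigl(f\cdot(f_1\cdots f_r)^{p-1}\bigr)|_Z.
\]
\end{enumerate}

For a function of several variables, $\Lambda_x$ denotes the operator $\Lambda_X\otimes\id$ in the variable $x$. It commutes with specialising the other variables. It is linear over all $p$-th powers, so it preserves $I^{[p]}$ for every ideal $I$.

\subsection{Class functions}

The following notation is in force until Subsection \ref{ss reductive}.

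\begin{nota}\label{n group}
Let $G$ be a simple, simply connected group of dimension $d$ and rank $r$, with Lie algebra $\g$. Fix a maximal torus $T$, its normaliser $N$, and a system of positive roots with half sum $\rho$.
\begin{enumerate}
\item Let $\tau\colon G\to\GL(\St)$ be the simple module of highest weight $(p-1)\rho$. It is self-dual, and it is simple and projective over the restricted enveloping algebra $u(\g)$ \cite[II.3.18, II.10.2]{Jan03}. For $m\in\End(\St)$, set
\[
\sigma_m(x):=\tr(m\,\tau(x)),\qquad S:=\sigma_{\id}.
\]
Thus $S(x^{-1})=S(x)$.
\item Set $D:=e^\rho\prod_{\alpha>0}(1-e^{-\alpha})\in\cO(T)$. Weyl's character formula gives $S|_T=D^{p-1}$ in characteristic $p$. Hence $\{S\neq0\}$ is the set of regular semisimple elements.
\item Let $\chi_1,\dots,\chi_r$ be the characters of the simple modules whose highest weights are the fundamental weights. Set $\chi:=(\chi_1,\dots,\chi_r)\colon G\to\mathbb A^r$.
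\item Let $\omega_T$ be the wedge product of the forms $d\log e^\mu$, with $\mu$ running over the fundamental weights. Then $C_T(e^\mu)=e^{\mu/p}$ if $p$ divides the weight $\mu$, and $C_T(e^\mu)=0$ otherwise. In particular, $C_T$ commutes with $W$.
\item Let $\omega_G$ be a bi-invariant volume form. Its scale is fixed in Lemma \ref{l orth}. Let $\omega_{G/T}$ be the invariant form such that $\omega_G=\omega_{G/T}\wedge\omega_T$ in local trivialisations of $G\to G/T$.
\end{enumerate}
\end{nota}

We recall some results of Steinberg \cite[\S\S6--8]{Ste65}. The finiteness in (S1) also uses \cite{Lus76}.
\begin{enumerate}
\item[(S1)] $\cO(G)^G=k[\chi_1,\dots,\chi_r]\simeq\cO(T)^W$, and every fibre of $\chi$ is a finite union of conjugacy classes.
\item[(S2)] $\{S\neq0\}\simeq G\times^N\{t\in T\mid D(t)\neq0\}$. The map $\chi$ is smooth on this set, and its fibre through a regular element of $T$ is isomorphic to $G/T$.
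\item[(S3)] On $T$ we have $d\chi_1\wedge\dots\wedge d\chi_r=\pm D\,\omega_T$.
\end{enumerate}
Moreover, the determinant of $\Ad(t^{-1})-1$ on $\g/\mathrm{Lie}(T)$ is $\pm D(t)^2$. Hence the map $\kappa\colon G/T\times T\to G$, $(b,t)\mapsto btb^{-1}$, satisfies
\begin{equation}\label{e Weyl}
\kappa^*\omega_G=\pm D^2\,\omega_{G/T}\wedge\omega_T.
\end{equation}

\section{The representation scheme}\label{s geometry}

This section supplies the geometric facts that we need. They hold in every characteristic.

\begin{nota}\label{n R}
Fix $g\geq2$ and a central element $z\in G(k)$. Set
\[
w\colon G^{2g}\to G,\quad (a_i,b_i)_i\mapsto[a_1,b_1]\cdots[a_g,b_g],\qquad R:=w^{-1}(z),\qquad A:=\cO(R)^G.
\]
Here $R$ is the scheme-theoretic fibre. A word $\gamma$ in the $a_i^{\pm1},b_i^{\pm1}$ defines an equivariant morphism $R\to G$. We write $f(\gamma)$ for the pullback of $f\in\cO(G)$. Finally, set
\[
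a_0:=(a_1\cdots a_g)^{-1},\qquad H:=S(a_0)S(a_1)\cdots S(a_g).
\]
\end{nota}

\begin{lem}\label{l smooth}
Let $U\subset G^2$ be the open set of pairs having no common nonzero fixed vector in $\g^*$.
\begin{enumerate}
\item $U$ is not empty.
\item $w$ is smooth at every point two of whose entries form a pair in $U$.
\item $R$ contains such a point.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a regular element $x\in T$, and let $y$ be the product of the root elements $x_\alpha(1)$ over the simple roots $\alpha$. A functional $\nu$ fixed by $x$ vanishes on all root spaces. For simple $\alpha$, the component of $\Ad(y)e_{-\alpha}$ in $\mathrm{Lie}(T)$ is $\pm h_\alpha$. So if $y$ also fixes $\nu$, then $\nu(h_\alpha)=0$. The $h_\alpha$ span $\mathrm{Lie}(T)$ because $G$ is simply connected. Hence $\nu=0$.

(2) In right trivialisations, the differential of the commutator map at $(a,b)$ is
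\[
(\xi,\eta)\mapsto\bigl(1-\Ad(aba^{-1})\bigr)\xi+\bigl(\Ad(a)-\Ad([a,b])\bigr)\eta.
\]
A functional which kills its image is fixed by $aba^{-1}$ and $[a,b]a^{-1}$, hence by $a$ and $b$. The $i$-th pair contributes to $dw$ this expression composed with $\Ad(\prod_{j<i}[a_j,b_j])$. By induction on $i$, a functional which kills the image of $dw$ is fixed by all $a_i$ and $b_i$.

(3) If $n\in N$ represents a Coxeter element, then $t\mapsto[t,n]$ is a surjective endomorphism of $T$. So every semisimple element is a commutator, and the commutator map is dominant. Choose $(a_1,b_1)\in U$ with $[a_1,b_1]$ regular semisimple. Then solve $[a_2,b_2]=[a_1,b_1]^{-1}z$, and let the other entries be $1$.
\end{proof}

\begin{prop}\label{p geometry}
With Notation \ref{n R}, we have:
\begin{enumerate}
\item $R$ is an integral local complete intersection of dimension $(2g-1)d$.
\item $\{S(a_1)=S(a_2)=0\}$ has codimension at least $2$ in $R$, and neither $S(a_1)$ nor $S(a_2)$ vanishes identically on $R$.
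\item The common zero set of the functions $S(\gamma)$, over all words $\gamma$, has codimension at least $3$ in $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Use the split model of $G$ over $\mathbb F_p$. Set $\Gamma:=G(\mathbb F_q)$, where $q\to\infty$ runs over the powers of $p$ with $z\in\Gamma$. By the Lang--Weil estimates, it is enough to count points. Let $P\subset\Gamma$ be the zero set of $S$, so that $|P|/|\Gamma|=O(q^{-1})$.

By (S1), the commuting pairs $(a,b)$ with $\chi(a)$ fixed form a set of dimension $d$. Thus the commuting pairs form a set of dimension $d+r$, and those with $S(a)=0$ form a set of dimension $d+r-1$. It follows that $\Gamma$ has $O(q^r)$ conjugacy classes, of which $O(q^{r-1})$ lie in $P$. By \cite{LS74}, there is $c>0$ such that, for large $q$, every nontrivial irreducible complex character $\theta$ of $\Gamma$ satisfies $\theta(1)\geq cq^r$.

We take means, $L^2$-norms and convolutions with respect to the uniform probability measure on $\Gamma$. For $X\subset\Gamma^2$, set
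\[
f_X(u):=|\Gamma|^{-1}\,\#\{(a,b)\in X\mid[a,b]=u\}.
\]
The number of points of $R(\mathbb F_q)$ with $(a_i,b_i)\in X_i$ for all $i$ equals
\begin{equation}\label{e count}
|\Gamma|^{2g-1}(f_{X_1}*\dots*f_{X_g})(z).
\end{equation}
Put $f_0:=f_{\Gamma\times\Gamma}$, $f_1:=f_{P\times\Gamma}$ and $f_2:=f_{P\times P}$. Convolution with $f_0$ does not increase the supremum norm, as $f_0\geq0$ has mean $1$. By Schur's lemma,
\[
f_0=\sum_\theta\frac{\theta}{\theta(1)},\qquad
f_1=\sum_\theta\frac{m_\theta\,\theta}{\theta(1)},\qquad
m_\theta:=|\Gamma|^{-1}\sum_{a\in P}|\theta(a)|^2.
\]
Here $0\leq m_\theta\leq1$, $m_1=O(q^{-1})$, and $\sum_\theta m_\theta$ is the number of conjugacy classes in $P$. Therefore
\[
\|f_0-1\|^2=O(q^{-r}),\qquad\|f_1-m_1\|^2=O(q^{-r-1}),\qquad\|f_1\|^2=O(q^{-2}).
\]

(1) Since $|f_0*f_0-1|\leq\|f_0-1\|^2$, formula \eqref{e count} gives $|R(\mathbb F_q)|=(1+o(1))q^{(2g-1)d}$. So $R$ has dimension $(2g-1)d$, with exactly one component of that dimension. As $R$ is locally cut out by $d$ equations in $G^{2g}$, it is an irreducible local complete intersection. It is generically smooth by Lemma \ref{l smooth}, hence reduced.

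(2) We have $f_1*f_1\leq\|f_1\|^2=O(q^{-2})$ and $f_1*f_0\leq\|f_1\|\|f_0\|=O(q^{-1})$. Now apply \eqref{e count}.

(3) Suppose $r\geq2$. The function $f_2$ satisfies $0\leq f_2\leq f_1$ and has mean $O(q^{-2})$. Thus
\[
\|f_2\|^2\leq\langle f_2,f_1\rangle\leq O(q^{-3})+\|f_2\|\,\|f_1-m_1\|,
\]
which gives $\|f_2\|^2=O(q^{-3})$. By \eqref{e count}, the common zero set of $S(a_1),S(b_1),S(a_2),S(b_2)$ has codimension at least $3$.

Suppose $r=1$, so $G=\SL_2$. At a common zero of all $S(\gamma)$, the entries generate a subgroup whose image in $\mathrm{PGL}_2$ is unipotent. Up to sign, they then lie in the unipotent radical of one Borel subgroup. Such tuples form a set of dimension at most $2g+1$, whereas $\dim R=6g-3\geq 2g+5$.
\end{proof}

\section{The Cartier operator of $G$}

We now express $\Lambda_G$ in terms of representations and derive three integration formulas.

By (C1), $\Lambda_G$ commutes with left translations, right translations and inversion. Set $\lambda(f):=\Lambda_G(f)(1)$. By (C2), $\lambda$ is a nonzero element of $(\cO(G)/\m_1^{[p]})^*=u(\g)$. It is fixed by the antipode, and $\Lambda_G$ is the corresponding left invariant differential operator. Hence, for a $G$-module $V$,
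\begin{equation}\label{e coefficient}
\Lambda_x\langle v^*,xv\rangle=\langle v^*,x\lambda v\rangle\qquad(v\in V,\ v^*\in V^*).
\end{equation}
Let $\xi$ be a left invariant vector field. Then $(\xi f)\omega_G$ is exact, and $\xi$ kills $p$-th powers. Consequently
\[
\lambda\xi=\xi\lambda=0\qquad(\xi\in\g).
\]
In other words, $\lambda$ is a two-sided integral of the Hopf algebra $u(\g)$.

Define the height of a weight by $\hgt(\mu):=\sum_{\alpha>0}\langle\mu,\alpha^\vee\rangle$, and set $\ell:=\hgt((p-1)\rho)$. Let $\cF_n\subset\cO(G)$ be the span of the matrix coefficients of the finite-dimensional $G$-modules all of whose weights have height at most $n$. The longest element of $W$ negates heights, so the heights in such a module lie in $[-n,n]$. The space $\cF_n$ is therefore stable under inversion. It is also stable under translations, and $\cF_m\cF_n\subset\cF_{m+n}$.

\begin{lem}\label{l orth}
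\begin{enumerate}
\item $\Lambda_G(\cF_{2\ell-1})=0$.
\item After rescaling $\omega_G$, we have $\lambda\cdot m=\tr(m)\,\id$ for every $m\in\End(\St)$.
\item With this normalisation,
\[
\Lambda_x\bigl(\sigma_m(x)\,\sigma_{m'}(x^{-1}y)\bigr)=\sigma_{m'm}(y).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\mathfrak n^\pm\subset\g$ be the sums of the positive and of the negative root spaces. The algebra $u(\g)$ is free as a right $u(\mathfrak n^\pm)$-module. The socle of $u(\mathfrak n^\pm)$ is spanned by an element $E^\pm$ of weight $\pm2(p-1)\rho$. As $\lambda\mathfrak n^\pm=0$, we get $\lambda\in u(\g)E^+\cap u(\g)E^-$. If $v$ is a weight vector with $\lambda v\neq0$, then $E^+v$ and $E^-v$ are both nonzero. Their heights differ by $4\ell$, which is impossible when all heights lie in $[-2\ell+1,2\ell-1]$. Now use \eqref{e coefficient}.

(2) Since $\St$ is simple over $u(\g)$, the $\g$-invariants of $\End(\St)$ are the scalars. Dually, the trace identifies the $\g$-coinvariants with $k$. Hence $\lambda\cdot m=c\tr(m)\,\id$ for some $c\in k$. The module $\End(\St)$ is projective over $u(\g)$, and an integral maps a projective module onto its invariants. Thus $c\neq0$, and (C1) allows us to take $c=1$.

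(3) By (2) and \eqref{e coefficient},
\begin{equation}\label{e average}
\Lambda_x\bigl(\tau(x)\,m\,\tau(x)^{-1}\bigr)=\tr(m)\,\id.
\end{equation}
In a basis, this says that $\Lambda_x(\tau_{ij}(x)\tau_{kl}(x^{-1}))$ is $1$ if $j=k$ and $i=l$, and is $0$ otherwise. So the left hand side of (3) equals $\tr(m\,\tau(y)\,m')$.
\end{proof}

We keep this normalisation from now on. Set
\[
K(x,y):=\prod_{j=1}^r\bigl(\chi_j(x)-\chi_j(y)\bigr)^{p-1}.
\]

\begin{lem}\label{l kernel}
Let $y\in G(k)$.
\begin{enumerate}
\item $K(\cdot,y)\in S+\cF_{\ell-1}$.
\item For every $f\in\cO(G)$,
\[
\Lambda_b\bigl(f(byb^{-1})\bigr)=S(y)\cdot\Lambda_x\bigl(f(x)K(x,y)\bigr)\big|_{x=byb^{-1}}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Expand $K(\cdot,y)$ in the $\chi_j$. Every monomial other than $\prod_j\chi_j^{p-1}$ lies in $\cF_{\ell-1}$. That monomial is the character of a module with one composition factor $\St$, all other composition factors having highest weight less than $(p-1)\rho$.

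(2) Both sides are regular functions of $(b,y)$. By density and invariance under conjugation, we may assume that $y$ is a regular element of $T$. Identify $Z:=\chi^{-1}(\chi(y))$ with $G/T$. By (S3) and \eqref{e Weyl}, the residue form of $Z$ is $\pm D(y)\,\omega_{G/T}$. Hence (C1) and (C4) give
\[
\Lambda_{G/T}(f|_Z)=D(y)^{p-1}\Lambda_Z(f|_Z)=S(y)\,\Lambda_x\bigl(f(x)K(x,y)\bigr)|_Z.
\]
The map $G\to G/T$ is a Zariski locally trivial $T$-torsor, and $\Lambda_T(1)=1$. By (C3), the pullback of $\Lambda_{G/T}(f|_Z)$ to $G$ is $\Lambda_b(f(byb^{-1}))$.
\end{proof}

\begin{lem}\label{l class}
Let $\tr(m)=1$. For every $h\in\cO(G)^G=\cO(T)^W$, we have
\[
C_G(h\,S\,\sigma_m)=C_T(h).
\]
\end{lem}

\begin{proof}
By \eqref{e average} and the last two sentences of the preceding proof, applying $\Lambda_{G/T}$ to $\kappa^*\sigma_m$ gives $S|_T=D^{p-1}$. We now use (C1), (C3) and \eqref{e Weyl}:
\[
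D^{2p}\,\kappa^*\Lambda_G(hS\sigma_m)
=\Lambda_{G/T\times T}\bigl(h\,D^{p+1}\,\kappa^*\sigma_m\bigr)
=\Lambda_T(hD^{2p})=D^{2p}\Lambda_T(h).
\]
Cancel $D^{2p}$ and take $p$-th roots.
\end{proof}

\section{The Cartier operator of the representation scheme}

This section carries out step (I) of the overview.

\begin{nota}\label{n CR}
Write $\tau(z)=\zeta\cdot\id$ with $\zeta\in k^\times$. By (C2), there is $\delta\in\cO(G)$, unique modulo $\m_z^{[p]}$, such that
\[
\delta\,\m_z\subset\m_z^{[p]},\qquad\Lambda_G(\delta)(z)=\zeta^{-1}.
\]
Let $I$ be the ideal of $R$ in $G^{2g}$. Then $(w^*\delta)I\subset I^{[p]}$, so
\[
C_R(f|_R):=C_{G^{2g}}(f\cdot w^*\delta)|_R
\]
defines a $p^{-1}$-linear map $C_R\colon\cO(R)\to\cO(R)$. By the uniqueness of $\delta$, it commutes with the conjugation action of $G(k)$.
\end{nota}

\begin{prop}\label{p key}
Let $f\in\cO(G^g)$ be a function of $(a_1,\dots,a_g)$. Then, on $R$,
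\[
C_R(f)=C_{G^g}(Hf).
\]
\end{prop}

\begin{proof}
It suffices to prove
\begin{equation}\label{e key}
\Lambda_{b_1}\cdots\Lambda_{b_g}(w^*\delta)\equiv H\pmod{I^{[p]}}.
\end{equation}
Indeed, multiply \eqref{e key} by $f$ and apply $\Lambda_{a_1}\cdots\Lambda_{a_g}$. This gives $C_R(f)^p=C_{G^g}(Hf)^p$ on $R$, and $R$ is reduced.

Take a second copy of $G^{2g}$, with coordinates $(a_i,x_i)$. Let $J$ be the ideal defined by the equation $a_1x_1\cdots a_gx_g=z$. The morphism
\[
\beta\colon(a_i,b_i)_i\mapsto(a_i,\,b_ia_i^{-1}b_i^{-1})_i
\]
pulls $J^{[p]}$ back into $I^{[p]}$. Set $K_i(x):=K(x,a_i^{-1})$. Applying Lemma \ref{l kernel}(2) once for each $b_i$, we see that the left hand side of \eqref{e key} equals
\[
S(a_1)\cdots S(a_g)\cdot\beta^*Q,\qquad
Q:=\Lambda_{x_1}\cdots\Lambda_{x_g}\Bigl(\delta(a_1x_1\cdots a_gx_g)\prod_{i=1}^gK_i(x_i)\Bigr).
\]
It remains to show that $Q\equiv S(a_0)$ modulo $J^{[p]}$.

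We first integrate in $x_g$. The function $\Lambda_G(\delta)$ is a $p$-th power, so it is congruent to $\zeta^{-1}$ modulo $\m_z^{[p]}$. Since $\delta\m_z\subset\m_z^{[p]}$, it follows that
\[
\Lambda_G(\delta h)\equiv\zeta^{-1}h(z)\pmod{\m_z^{[p]}}
\]
for every $h\in\cO(G)$. By linearity, the same holds when $h$ depends on further variables. Put $u:=a_1x_1\cdots a_{g-1}x_{g-1}a_g$. Translation invariance gives
\[
\Lambda_{x_g}\bigl(\delta(ux_g)K_g(x_g)\bigr)\equiv\zeta^{-1}K_g(u^{-1}z)\pmod{J^{[p]}}.
\]
The remaining operators preserve $J^{[p]}$. Hence
\begin{equation}\label{e Q}
Q\equiv\zeta^{-1}\Lambda_{x_1}\cdots\Lambda_{x_{g-1}}\Bigl(K_g(a_g^{-1}x_{g-1}^{-1}a_{g-1}^{-1}\cdots x_1^{-1}a_1^{-1}z)\prod_{i=1}^{g-1}K_i(x_i)\Bigr).
\end{equation}

For $h,h'\in S+\cF_{\ell-1}$ and $v,v'\in G(k)$, we claim that
\begin{equation}\label{e erase}
\Lambda_x\bigl(h(x)\,h'(vx^{-1}v')\bigr)=S(vv').
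\end{equation}
The argument of $\Lambda_x$ differs from $S(x)S(x^{-1}v'v)$ by an element of $\cF_{2\ell-1}$, so \eqref{e erase} follows from Lemma \ref{l orth}(1) and (3).

By Lemma \ref{l kernel}(1), we may apply \eqref{e erase} to \eqref{e Q} in the variables $x_{g-1},\dots,x_1$ successively. Each application deletes one of these variables. There is at least one application because $g\geq2$, and the first one replaces $K_g$ by $S$. We conclude that
\[
Q\equiv\zeta^{-1}S(a_g^{-1}\cdots a_1^{-1}z)=S(a_0).\qedhere
\]
\end{proof}

\begin{prop}\label{p open}
The open subset $R_H:=\{H\neq0\}$ of $R$ is strongly $F$-regular.
\end{prop}

\begin{proof}
We may assume that $R_H$ is not empty. Choose a nonzero $c\in\cO(G^g)$ which vanishes wherever $(a_1,a_2)\notin U$. By Lemma \ref{l smooth}, $R$ is smooth on $\{c\neq0\}$.

The ring $B:=\cO(G^g)[1/H]$ is regular, hence $F$-split along $c$. Put $\psi:=C_{G^g}(H\,\cdot)$. As $H$ is a unit of $B$, property (C2) provides $e>0$ and $s\in B$ with $\psi^e(sc)=1$. Proposition \ref{p key} then gives $C_R^e(sc)=1$ on $R_H$. We conclude by Lemma \ref{l HH}(1).
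\end{proof}

\section{$F$-splitting and strong $F$-regularity}

\subsection{Simply connected case}

Fix $m\in\End(\St)$ of trace $1$, and write $\sigma:=\sigma_m$.

\begin{lem}\label{l symmetry}
Let $f\in A$, and let $\gamma,\gamma'$ be words.
\begin{enumerate}
\item $C_R(f\,\sigma(\gamma))\in A$.
\item $C_R\bigl(f\,\sigma(\gamma)\,S(\gamma')\bigr)=C_R\bigl(f\,S(\gamma)\,\sigma(\gamma')\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\Lambda_R\colon h\mapsto C_R(h)^p$ is an endomorphism of the rational $G$-module $\cO(R)$. Its image consists of $p$-th powers, which are killed by $\g$. The map $n\mapsto\sigma_n(\gamma)$ is a $G$-module homomorphism $\End(\St)\to\cO(R)$. Since $R$ is reduced, it is enough to prove the assertions for $\Lambda_R$.

(1) The $G$-homomorphism $n\mapsto\Lambda_R(f\sigma_n(\gamma))$ factors through the $\g$-coinvariants of $\End(\St)$. These form the trivial $G$-module $k$, so its image lies in $A$.

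(2) The bilinear map
\[
\Phi(n,n'):=\Lambda_R\bigl(f\,\sigma_n(\gamma)\,\sigma_{n'}(\gamma')\bigr)
\]
satisfies $\Phi(\xi n,n')=-\Phi(n,\xi n')$ for $\xi\in\g$. As $\lambda$ is fixed by the antipode, we get $\Phi(\lambda\cdot m,m)=\Phi(m,\lambda\cdot m)$. By Lemma \ref{l orth}(2), $\lambda\cdot m=\id$.
\end{proof}

\begin{prop}\label{p phi}
The formula
\[
\varphi(f):=C_R\bigl(f\,\sigma(a_1)/S(a_1)\bigr)
\]
defines a $p^{-1}$-linear map $\varphi\colon A\to A$. For $h\in\cO(G)^G=\cO(T)^W$ and $0\leq j\leq g$, it satisfies
\begin{equation}\label{e toric}
\varphi(h(a_j))=(C_Th)(a_j).
\end{equation}
\end{prop}

\begin{proof}
For $i=1,2$, set $S_i:=S(a_i)$ and
\[
\varphi_i(f):=C_R\bigl(f\sigma(a_i)/S_i\bigr)=S_i^{-1}C_R\bigl(fS_i^{p-1}\sigma(a_i)\bigr).
\]
This belongs to $A[1/S_i]$ by Lemma \ref{l symmetry}(1). Apply Lemma \ref{l symmetry}(2) to $f\cdot(S_1S_2)^{p-1}$ and divide by $S_1S_2$. We obtain $\varphi_1(f)=\varphi_2(f)$ in the function field of $R$. Hence $\varphi(f)$ is regular away from $\{S_1=S_2=0\}$. By Proposition \ref{p geometry}, this set has codimension at least $2$ and $R$ is Cohen--Macaulay. Therefore $\varphi(f)\in A$.

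We turn to \eqref{e toric}. Proposition \ref{p key} remains valid after inverting $S_1$, and it gives
\begin{equation}\label{e cyclic}
\varphi(h(a_j))=C_{G^g}\Bigl(h(a_j)\,\sigma(a_1)\prod_{0\leq i\leq g,\ i\neq1}S(a_i)\Bigr).
\end{equation}
We have $a_0a_1\cdots a_g=1$. Any $g$ of these $g+1$ elements are coordinates on $G^g$, and all such choices give the same volume form up to sign.

Put $y:=a_j$, and let $y_1,\dots,y_g$ be the other elements in cyclic order, so that $y_1\cdots y_g=y^{-1}$. Use the coordinates $y,y_1,\dots,y_{g-1}$. By repeated application of Lemma \ref{l orth}(3),
\[
\Lambda_{y_1}\cdots\Lambda_{y_{g-1}}\bigl(\sigma_{m_1}(y_1)\cdots\sigma_{m_g}(y_g)\bigr)=\sigma_{m_g\cdots m_1}(y^{-1})
\]
for all $m_1,\dots,m_g\in\End(\St)$. So the right hand side of \eqref{e cyclic} is obtained by applying $C_G$ to
\[
h(y)\,\sigma(y)\,S(y^{-1})\quad\text{if }j=1,\qquad
h(y)\,S(y)\,\sigma(y^{-1})\quad\text{if }j\neq1.
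\]
The function $S$ is invariant under inversion, and both $C_G$ and $C_T$ commute with inversion. In either case, Lemma \ref{l class} shows that the result is $(C_Th)(y)$.
\end{proof}

\begin{lem}\label{l slice}
Assume $p\nmid|W|$. Let $\gamma$ be a word, and let $V\subset R$ be a $G$-stable affine open subset on which $S(\gamma)$ is invertible.
\begin{enumerate}
\item $H^i(G,\cO(V))=0$ for $i>0$.
\item If $V$ is strongly $F$-regular, then so is $\cO(V)^G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V'\subset V$ be the scheme-theoretic preimage of $T$ under $\gamma\colon V\to G$. By (S2), $V\simeq G\times^NV'$. The variety $G/N$ is affine, so $H^i(G,\cO(V))\simeq H^i(N,\cO(V'))$ for all $i\geq0$. Since $p\nmid|W|$, the group $N$ is linearly reductive. This proves (1), and it shows that $\cO(V)^G=\cO(V')^N$ is a direct summand of $\cO(V')$.

Both $G\times V'\to V$ and $G\times V'\to V'$ are smooth and surjective. So if $V$ is strongly $F$-regular, then so is $V'$, and (2) follows.
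\end{proof}

\begin{thm}\label{t simple}
With Notation \ref{n group} and Notation \ref{n R}, the ring $A$ is $F$-split. If $p\nmid|W|$, then $A$ is strongly $F$-regular.
\end{thm}

\begin{proof}
Taking $h=1$ in \eqref{e toric} gives $\varphi(1)=1$, which is the first assertion.

Assume $p\nmid|W|$. As $T$ is smooth, there are $e>0$ and $h\in\cO(T)$ with $C_T^e(h\cdot S|_T)=1$. The operator $C_T$ commutes with $W$, and $S|_T$ is $W$-invariant. Replacing $h$ by its average over $W$, we may therefore assume $h\in\cO(T)^W$. By \eqref{e toric},
\[
\varphi^e\bigl(h(a_j)S(a_j)\bigr)=1\qquad(0\leq j\leq g).
\]
So $A$ is $F$-split along each $S(a_j)$, and hence along $H$ by Lemma \ref{l HH}(2). The ring $A[1/H]=\cO(R_H)^G$ is strongly $F$-regular by Proposition \ref{p open} and Lemma \ref{l slice}(2). Lemma \ref{l HH}(1) completes the proof.
\end{proof}

\subsection{Reductive case}\label{ss reductive}

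Let $G$ now be any connected reductive group. Let $Z$ be its radical, which is a torus. Let $\widetilde G=G_1\times\dots\times G_s$ be the simply connected cover of $[G,G]$, with each $G_i$ simple. Set
\[
\mu:=\ker(\widetilde G\times Z\to G),\qquad\mu_0:=\ker(\widetilde G\to G).
\]
These are finite, central and diagonalisable.

Assume that $\mu_0$ is \'etale. This is automatic if $p\nmid|W|$, since the order of the centre of $\widetilde G$ divides $|W|$. The map $(\widetilde G\times Z)^{2g}\to G^{2g}$ is a $\mu^{2g}$-torsor, and the preimage of $\Hom(\pi,G)$ is
\begin{equation}\label{e cover}
\widetilde R=\coprod_{(z_1,\dots,z_s)\in\mu_0(k)}R(G_1,z_1)\times\dots\times R(G_s,z_s)\times Z^{2g}.
\end{equation}
Here $R(G_i,z_i)$ is the scheme of Notation \ref{n R}. The action of $\mu^{2g}$ commutes with conjugation. Taking the part of weight zero for $\mu^{2g}$ thus gives a $\widetilde G$-equivariant, $\cO(\Hom(\pi,G))$-linear retraction
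\begin{equation}\label{e retraction}
\cO(\widetilde R)\to\cO(\Hom(\pi,G)).
\end{equation}

\begin{thm}\label{t reductive}
Let $G$ be a connected reductive group and let $g\geq2$.
\begin{enumerate}
\item If $\mu_0$ is \'etale, then $M_G$ is $F$-split.
\item If $p\nmid|W|$, then $M_G$ is strongly $F$-regular.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{e retraction}, $\cO(M_G)$ is a direct summand of $\cO(\widetilde R)^{\widetilde G}$. By \eqref{e cover}, the latter is a finite product of rings of the form
\[
\cO(R(G_1,z_1))^{G_1}\otimes\dots\otimes\cO(R(G_s,z_s))^{G_s}\otimes\cO(Z^{2g}).
\]
Both assertions now follow from Theorem \ref{t simple}.
\end{proof}

\section{Reduction modulo $p$}

We deduce Theorem \ref{intro base change} from the Cohen--Macaulay property of $M_G$.

\begin{prop}\label{p H1}
Let $G$ be a connected reductive group over $k$ with $p\nmid|W|$, and let $g\geq2$. Then
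\[
H^1(G,\cO(\Hom(\pi,G)))=0.
\]
\end{prop}

\begin{proof}
The groups $\mu$ and $Z$ are linearly reductive, so the cohomology may be computed over $\widetilde G$. By \eqref{e cover}, \eqref{e retraction} and the K\"unneth formula, it is enough to prove $H^1(G,\cO(R))=0$ in the setting of Notation \ref{n R}.

Choose words $\gamma_1,\dots,\gamma_n$ such that the functions $S_i:=S(\gamma_i)$ are nonzero and generate the same ideal $\mathfrak a\subset A$ as all the $S(\gamma)$. The morphism $R\to\Spec A$ is a surjection of varieties. By the theorem on fibre dimensions, the codimension of a closed subset of $\Spec A$ is at least that of its preimage. So $\mathfrak a$ has height at least $3$, by Proposition \ref{p geometry}(3). Since $A$ is Cohen--Macaulay by Theorem \ref{t simple}, we get $H^2_{\mathfrak a}(A)=0$.

Consider the \v Cech complex
\[
\mathcal C^\bullet:\quad\bigoplus_i\cO(R)[1/S_i]\to\bigoplus_{i<j}\cO(R)[1/S_iS_j]\to\cdots.
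\]
We have $H^1((\mathcal C^\bullet)^G)=H^2_{\mathfrak a}(A)=0$. We also have $H^0(\mathcal C^\bullet)=\cO(R)$, because $R$ is Cohen--Macaulay. Let $\mathcal B\subset\mathcal C^1$ be the image of $\mathcal C^0$, so that
\[
0\to\cO(R)\to\mathcal C^0\to\mathcal B\to0
\]
is exact. An element of $\mathcal B^G$ is a $1$-cocycle of $(\mathcal C^\bullet)^G$, hence lifts to $(\mathcal C^0)^G$. Therefore $H^1(G,\cO(R))$ injects into $H^1(G,\mathcal C^0)$, which vanishes by Lemma \ref{l slice}(1).
\end{proof}

\begin{thm}\label{t base change}
Let $G$ be a split reductive group over $\Z$, let $g\geq2$, and set $B:=\cO(\Hom(\pi,G))\otimes\Z[1/|W|]$.
\begin{enumerate}
\item For every prime $p\nmid|W|$, the natural map $B^G/pB^G\to(B/pB)^G$ is an isomorphism.
\item $B^G$ is normal and Cohen--Macaulay.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The scheme $\Hom(\pi,G)$ is a fibre of a morphism $G^{2g}\to[G,G]$ of smooth $\Z$-schemes. By Proposition \ref{p geometry}(1) and \eqref{e cover}, its reduction modulo $p$ has the expected dimension. Hence $p$ is a nonzerodivisor on $B$.

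By Proposition \ref{p H1}, we have $H^1(G,B/pB)=0$. We obtain an exact sequence
\[
0\to B^G/pB^G\to(B/pB)^G\to H^1(G,B)\xrightarrow{\ p\ }H^1(G,B)\to0.
\]
We now use a finiteness theorem. For a split reductive group acting on a finitely generated algebra over a Noetherian ring, the invariant ring is finitely generated, and each cohomology group is a finite module over it \cite[\S10]{vdK15}. Thus $H^1(G,B)$ is a Noetherian $B^G$-module. A surjective endomorphism of a Noetherian module is injective, and (1) follows.

(2) Every closed point of $\Spec B^G$ lies over a prime $p\nmid|W|$. By (1) and Theorem \ref{t reductive}, the quotient of $B^G$ by the nonzerodivisor $p$ is normal and Cohen--Macaulay. Hence so is the local ring of $B^G$ at that point.
\end{proof}

\end{document}
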